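\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\mm{m_R}
\def\I{\mathcal I}
\def\gr{\operatorname{gr}}
\def\init{\operatorname{in}}
\def\trdeg{\operatorname{trdeg}}
\def\height{\operatorname{ht}}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity of epsilon multiplicity of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{epsilon multiplicity, analytic spread, divisorial filtration}
\subjclass[2020]{13H15, 13A18, 13A30}

\begin{abstract}
We give a short proof of the theorem of Cutkosky and Sarkar that a
$\QQ$-divisorial filtration has positive epsilon multiplicity exactly when its
analytic spread is the dimension of the ring. A count of monomials replaces
resolution of singularities, vanishing theorems and intersection theory, and the
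proof works in every excellent local domain. We also show that maximal analytic
spread forces positive epsilon multiplicity for an arbitrary filtration of a
Noetherian local ring.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring of dimension $d\ge 1$ with maximal ideal
$\mm$. Ulrich and Validashti \cite{UV} introduced the epsilon multiplicity of an
ideal $I$. Cutkosky and Sarkar \cite{CS} carried it over to a filtration
$\I=\{I_n\}$ by setting
$$
\epsilon(\I)=d!\limsup_{n\to\infty}\frac{\lambda_R(H^0_{\mm}(R/I_n))}{n^d},
$$
the case of an ideal being $I_n=I^n$. For ideals, the analytic spread $\ell$
decides whether this number is positive.

\begin{Theorem}[{\cite[Theorem 4.7]{KV}; see also \cite[Theorem 4.4]{UV}}]
A proper ideal $I$ of $R$ has $\epsilon(I)>0$ if and only if $\ell(I)=d$.
\end{Theorem}

The main theorem of \cite{CS} is the analogue for $\QQ$-divisorial filtrations,
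whose Rees algebras need not be Noetherian. The definitions are recalled in
Section \ref{SecNot}.

\begin{Theorem}[{\cite[Theorem 1.5]{CS}}]\label{ThmCS}
Assume that $R$ is an excellent local domain which either is normal of
equicharacteristic zero or has dimension at most three. A $\QQ$-divisorial
filtration $\I$ of $R$ has $\epsilon(\I)>0$ if and only if $\ell(\I)=d$.
\end{Theorem}

The known proof has two parts. The first, from \cite{C1}, is a version of
McAdam's theorem \cite{McA}: $\ell(\I)=d$ exactly when $\mm$ is associated to
some $I_n$. The second, in \cite[Section 4]{CS}, passes from an associated prime
to lengths of order $n^d$. It uses a resolution of singularities, a local form
of Nakayama's $\sigma$-function, Fujita's vanishing theorem and Snapper
polynomials. Cutkosky has since extended the first part by alterations \cite{C2},
and then to all Noetherian local rings by a much simpler argument \cite{C3}. The
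paper \cite{C3} does not treat epsilon multiplicity, and we know of no other
proof of the second part.

We prove the following theorem from textbook dimension theory, assuming neither
part. It contains Theorem \ref{ThmCS} and \cite[Corollary 1.7]{CS}.

\begin{Theorem}\label{Main}
Let $\I$ be a $\QQ$-divisorial filtration of an excellent local domain $R$ of
dimension $d$. The following are equivalent.
\begin{enumerate}
\item $\epsilon(\I)>0$.
\item $\ell(\I)=d$.
\item Every presentation of $\I$ involves a valuation centered at $\mm$.
\end{enumerate}
\end{Theorem}

When (3) holds, we find $f,u_1,\ldots,u_d\in R$ and an integer $N$ for which the
products $f^qu_1^{\alpha_1}\cdots u_d^{\alpha_d}$ account for both invariants.
Those with $\sum\alpha_i<q$ give $\binom{q+d-1}{d}$ independent elements of
$H^0_{\mm}(R/I_{qN})$. Those with $\sum\alpha_i=q$ span a polynomial ring in the
fiber of the Rees algebra.

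The closest earlier argument is \cite[Section 3]{C3}, and our proof of the
equivalence of (2) and (3) follows its outline. The construction of $f$ and the
$u_i$ from an irredundant valuation $\nu$, the map from the Rees algebra to
$\gr_\nu(R)$, and the reduction modulo a nonzerodivisor all appear there. We make
two simplifications. First, the same elements bound $\epsilon(\I)$ from below in
a few lines, which removes the whole second part of the known proof. Second, we
embed $\gr_\nu(R)$ in a finitely generated algebra using one affine chart on
which the center of $\nu$ is principal. This replaces the projective model, the
ample divisor and the section ring of \cite[Lemma 3.2]{C3}.

The implication from (1) to (2) fails for irrational coefficients, as the
filtration $\{(x^{\lceil n\pi\rceil})\}$ of $k[x]_{(x)}$ shows
\cite[Example 4.2]{CS}. In the last section, which is not needed for Theorem
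\ref{Main}, we show that the opposite implication does not depend on valuations
at all.

\begin{Theorem}\label{General}
Let $\I=\{I_n\}$ be any filtration of a Noetherian local ring $R$ of dimension
$d\ge1$. If $\ell(\I)=d$, then
$$
\liminf_{n\to\infty}\frac{\lambda_R(H^0_{\mm}(R/I_n))}{n^d}>0 .
$$
\end{Theorem}

By \cite[Theorem 1.2]{C3}, a $\QQ$-divisorial filtration of any Noetherian local
domain has $\ell(\I)=d$ once $\mm$ is associated to some $I_n$. Combined with
Theorem \ref{General}, this shows that (1) and (2) remain equivalent without
excellence.

\section{Notation}\label{SecNot}

Throughout, $R$ is a Noetherian local ring, $k=R/\mm$, and $\lambda_R$ denotes
length. A \emph{filtration} $\I=\{I_n\}$ is a chain of ideals
$R=I_0\supsetneq I_1\supset I_2\supset\cdots$ with $I_iI_j\subset I_{i+j}$. Its
Rees algebra, fiber and analytic spread are
$$
R[\I]=\bigoplus_{n\ge0}I_nt^n,\qquad F(\I)=R[\I]/\mm R[\I],\qquad
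\ell(\I)=\dim F(\I),
$$
where $\dim$ is Krull dimension.

Suppose that $R$ is a domain with quotient field $K$. Let $\nu$ be a valuation of
$K$ with value group $\ZZ$ which is nonnegative on $R$. Write $\mathcal O_\nu$,
$m_\nu$ and $\kappa(\nu)$ for its valuation ring, maximal ideal and residue
field, and put $I(\nu)_j=\{g\in R\mid\nu(g)\ge j\}$. The prime
$\mathfrak p=I(\nu)_1$ is the \emph{center} of $\nu$, and $\nu$ is
\emph{divisorial} if
$\trdeg_{\kappa(\mathfrak p)}\kappa(\nu)=\height\mathfrak p-1$. A filtration is
\emph{$\QQ$-divisorial} if it has a \emph{presentation}
\begin{equation}\label{pres}
I_n=\{g\in R\mid \nu_i(g)\ge na_i\text{ for }1\le i\le r\}\qquad(n\ge0)
\end{equation}
with $r\ge1$, divisorial valuations $\nu_i$ and $a_i\in\QQ_{>0}$.

Besides the basic facts on integral extensions and on finitely generated algebras
over a field, we use three standard results.
\begin{enumerate}
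\item[(a)] For a proper ideal $J$ of $R$, the ring
$\gr_J(R)=\bigoplus_j J^j/J^{j+1}$ has dimension $\dim R$
\cite[Theorem 15.7]{Mat}.
\item[(b)] If $R$ is a domain, $B$ is a ring between $R$ and $K$, and $Q$ is a
prime of $B$ lying over $\mm$, then $\height Q+\trdeg_k\kappa(Q)\le\dim R$
\cite[Theorem 15.5]{Mat}.
\item[(c)] A domain of finite type over an excellent ring has finite
normalization \cite[Scholie 7.8.3]{EGA}.
\end{enumerate}

The inequality at the end of the next lemma is \cite[Lemma 3.6]{CSas}.

\begin{Lemma}\label{Fiber}
Let $\I$ be a filtration with $\ell(\I)\ge s\ge1$. There are a graded quotient
domain $A$ of $F(\I)$, an integer $n>0$ and an ideal $J\subset I_n$ such that
$\bigoplus_jJ^j/\mm J^j$ is a polynomial ring in $s$ variables of degree one over
$k$, and its natural map to $\bigoplus_jA_{nj}$ is injective. In particular,
every filtration satisfies $\ell(\I)\le\dim R$.
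\end{Lemma}

\begin{proof}
Take primes $P_0\subsetneq\cdots\subsetneq P_s$ of $F(\I)$. The homogeneous
elements of $P_0$ generate a prime $P$, and we put $A=F(\I)/P$. Choose
$x_i\in P_i\setminus P_{i-1}$. The chain contracts to a strict chain in the
subalgebra of $A$ generated by the $x_i$, so $\trdeg_kA\ge s$. Hence $A$ has $s$
algebraically independent homogeneous elements of positive degree. After taking
powers, they are the classes of $f_1t^n,\ldots,f_st^n$ for a single $n$. Let
$J=(f_1,\ldots,f_s)$. In
$$
k[X_1,\ldots,X_s]\longrightarrow\bigoplus_jJ^j/\mm J^j\longrightarrow A,
$$
the first map is onto and the composite is injective. This proves the first
assertion. The middle ring is a quotient of $\gr_J(R)$, so $s\le\dim R$ by (a).
\end{proof}

\section{Initial forms of a divisorial valuation}\label{SecVal}

Let $R$ be a domain of dimension $d$ and let $\nu$ be a divisorial valuation
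centered at $\mm$. Form the graded $k$-algebra
$$
\gr_\nu(R)=\bigoplus_{j\ge0}I(\nu)_j/I(\nu)_{j+1},
$$
and for $0\ne g\in R$ write $\init(g)$ for the class of $g$ in degree $\nu(g)$.
Any $\pi\in K$ of value $1$ defines an embedding of graded $k$-algebras
\begin{equation}\label{embed}
\gr_\nu(R)\hookrightarrow\kappa(\nu)[T],\qquad
\init(g)\mapsto\big(g/\pi^{\nu(g)}\bmod m_\nu\big)\,T^{\nu(g)}.
\end{equation}
In particular $\gr_\nu(R)$ is a domain.

\begin{Lemma}\label{Val}
\begin{enumerate}
\item[(i)] There are nonzero $u_1,\ldots,u_d\in\mm$, all of the same value, whose
initial forms are algebraically independent over $k$.
\item[(ii)] Suppose that $R$ is excellent. If a $k$-subalgebra $A$ of
$\gr_\nu(R)$ contains $d$ algebraically independent elements, then $\dim A\ge d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Lift a transcendence basis $\xi_2,\ldots,\xi_d$ of $\kappa(\nu)$ over $k$ to
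units of $\mathcal O_\nu$, and write the lifts as $u_i/u_1$ with $u_i\in R$ and
$0\ne u_1\in\mm$. Then $\nu(u_i)=\nu(u_1)>0$. Under \eqref{embed} we have
$\init(u_i)=\xi_i\init(u_1)$ for $i\ge2$, and $\init(u_1)$ is transcendental over
$\kappa(\nu)$. So the initial forms are algebraically independent.

(ii) Let $B\subset\mathcal O_\nu$ be the normalization of
$R[u_2/u_1,\ldots,u_d/u_1]$, and let $Q=m_\nu\cap B$. By (c), $B$ is of finite
type over $R$. The field $\kappa(Q)$ contains the $\xi_i$, so $\height Q=1$ by
(b). Thus $B_Q$ is a discrete valuation ring of $K$ dominated by
$\mathcal O_\nu$, that is, $B_Q=\mathcal O_\nu$. After inverting one element of
$B\setminus Q$, we may assume that $Q=\pi B$ with $\nu(\pi)=1$. An element of $B$
of positive value is now divisible by $\pi$ in $B$. By induction,
$g/\pi^{\nu(g)}\in B$ for all $0\ne g\in R$. Hence \eqref{embed} maps
$\gr_\nu(R)$ into $C=(B/Q)[T]$, a finitely generated domain of transcendence
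degree $d$ over $k$.

Let $S\subset A$ be a polynomial ring in $d$ variables over $k$. The finitely
many generators of $C$ are algebraic over $S$. If $w\in S$ is the product of the
leading coefficients of their equations, then $C_w$ is integral over $S_w$, and
so is its subring $A_w$. Therefore $\dim A\ge\dim A_w=\dim S_w=d$.
\end{proof}

The first paragraph of the proof of (ii) includes the usual proof that
$\mathcal O_\nu$ is essentially of finite type \cite[Theorem 9.3.2]{HS}. The
second is a special case of the equality of dimension and transcendence degree
for subalgebras of affine domains \cite{OY}.

\section{Analytic spread and epsilon multiplicity of divisorial filtrations}

This section proves Theorem \ref{Main}. Thus $R$ is an excellent local domain of
dimension $d$ and $\I$ is $\QQ$-divisorial. We show that (1) and (2) both fail
when (3) fails, and that both hold when (3) holds.

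\medskip
\noindent\emph{Case 1: some presentation \eqref{pres} has no valuation centered
at $\mm$.}
By prime avoidance there is $x\in\mm$ with $\nu_i(x)=0$ for all $i$. Then
$I_n:x=I_n$, so $H^0_{\mm}(R/I_n)=0$ for all $n$ and $\epsilon(\I)=0$. Moreover
$I_n\cap xR=xI_n$, so the image of $I_n$ in $R/xR$ is $I_n/xI_n$. The image
filtration on $R/xR$ therefore has the same fiber $\bigoplus_n I_n/\mm I_n$ as
$\I$. Lemma \ref{Fiber} gives $\ell(\I)\le\dim R/xR=d-1$.

\medskip
\noindent\emph{Case 2: every presentation has a valuation centered at $\mm$.}
Take a presentation \eqref{pres} with $r$ least, numbered so that $\nu=\nu_1$ is
centered at $\mm$, and put $a=a_1$. Since $\nu$ cannot be omitted, there are
$N\ge1$ and $f\in R$ with
\begin{equation}\label{f}
\nu(f)<Na,\qquad \nu_i(f)\ge Na_i\quad\text{for }i\ge2.
\end{equation}
(If $r=1$, take $f=1$ and $N=1$.) Let $u_1,\ldots,u_d$ be as in Lemma
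\ref{Val}(i). As $a$ is rational, there are positive integers $p,p'$ with
$p(Na-\nu(f))=p'\nu(u_1)$. Replace $f$, $N$, $u_j$ by $f^p$, $pN$, $u_j^{p'}$.
This preserves \eqref{f} and the independence of the $\init(u_j)$, and now
\begin{equation}\label{u}
\nu(u_1)=\cdots=\nu(u_d)=e,\qquad\text{where } e=Na-\nu(f).
\end{equation}

We first bound $\epsilon(\I)$. Let $q\ge1$ and $g\in R$. By \eqref{f}, $gf^q$
lies in $I_{qN}$ if and only if $\nu(g)\ge qe$. Since $\mm^{qe}\subset
I(\nu)_{qe}$, multiplication by $f^q$ is an injection
$$
R/I(\nu)_{qe}\hookrightarrow H^0_{\mm}(R/I_{qN}).
$$
The length of the left side is the dimension of the part of $\gr_\nu(R)$ in
degrees less than $qe$. That part contains the monomials of degree less than $q$
in $\init(u_1),\ldots,\init(u_d)$, which are linearly independent. Hence
$$
\lambda_R(H^0_{\mm}(R/I_{qN}))\ge\binom{q+d-1}{d}\ge\frac{q^d}{d!},
$$
and $\epsilon(\I)\ge N^{-d}>0$.

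We now compute $\ell(\I)$. For $g\in I_n$, send $gt^n$ to $\init(g)$ if
$\nu(g)=na$, and to $0$ if $\nu(g)>na$. In degree $n$ this is the natural map
$I_n\to I(\nu)_{na}/I(\nu)_{na+1}$ if $na\in\ZZ$, and is zero otherwise. It is
multiplicative because $\nu$ is a valuation. We obtain a ring homomorphism
$R[\I]\to\gr_\nu(R)$ which kills $\mm$, so its image $A$ is a quotient of
$F(\I)$. By \eqref{f} and \eqref{u}, $fu_j\in I_N$ and $\nu(fu_j)=Na$. Thus $A$
contains
$$
\init(f)\init(u_1),\ \ldots,\ \init(f)\init(u_d).
$$
These elements have the same positive degree, and a homogeneous relation among
them would give one among the $\init(u_j)$ after cancelling a power of
$\init(f)$. So they are algebraically independent. Lemmas \ref{Val}(ii) and
\ref{Fiber} give $d\le\dim A\le\ell(\I)\le d$. \qed

\section{Epsilon multiplicity of filtrations of maximal analytic spread}

Here we prove Theorem \ref{General}, so $R$ is any Noetherian local ring of
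dimension $d\ge1$ and $\I$ is any filtration with $\ell(\I)=d$. The role of $f$
is played by an $\mm$-torsion element of an associated graded ring. Such elements
also underlie the positivity of the $j$-multiplicity of an ideal of maximal
analytic spread \cite{AM}.

Take $A$, $n$ and $J$ from Lemma \ref{Fiber} with $s=d$. Let
$\phi_j:I_j\to A_j$ send $g$ to the class of $gt^j$. If $g\in I_{j+1}$, then
$g\in\mm$ and $(gt^j)^{j+1}=g\,(gt^{j+1})^j\in\mm R[\I]$. Since $A$ is a domain,
\begin{equation}\label{kill}
\phi_j(I_{j+1})=0\qquad\text{for all }j\ge0.
\end{equation}

The ring $G=\gr_J(R)$ has dimension $d$ by (a), and $G/\mm G$ is a polynomial
ring in $d$ variables. So $\mm G$ is a minimal prime of $G$, and some power
$\mm^b$ vanishes in $G_{\mm G}$. The homogeneous ideal $0:_G\mm^b$ is then not
contained in $\mm G$. This gives $c\ge0$ and $h\in J^c\setminus\mm J^c$ with
$\mm^bh\subset J^{c+1}$. By Lemma \ref{Fiber}, $\phi_{nc}(h)\ne0$.

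Fix $N\ge1$, and put $q=\lceil N/n\rceil$ and $s=\lfloor q/(c+1)\rfloor$. The
ideals $M_j=(I_N:\mm^\infty)\cap I_j$ descend from $M_0=I_N:\mm^\infty$ to
$M_N=I_N$. By \eqref{kill}, $\phi_j(M_j)$ is a quotient of $M_j/M_{j+1}$. Hence
\begin{equation}\label{sum}
\lambda_R(H^0_{\mm}(R/I_N))\ge\sum_{j=0}^{N-1}\dim_k\phi_j(M_j).
\end{equation}
For $1\le p\le s$, let $L_p=h^pJ^{q-(c+1)p}$. Then
$\mm^{bp}L_p\subset J^q\subset I_N$ and $L_p\subset J^{q-p}$, so
$L_p\subset M_{n(q-p)}$. The indices $n(q-p)$ are distinct and lie between $0$
and $N-1$. As $A$ is a domain and $\phi_{nc}(h)\ne0$, Lemma \ref{Fiber} shows
that $\dim_k\phi_{n(q-p)}(L_p)$ is the number of monomials of degree $q-(c+1)p$
in $d$ variables. This degree is at least $s-p$, so \eqref{sum} gives
$$
\lambda_R(H^0_{\mm}(R/I_N))\ge\sum_{p=1}^{s}\binom{s-p+d-1}{d-1}
=\binom{s+d-1}{d}\ge\frac{s^d}{d!}.
$$
Since $s/N\to1/(n(c+1))$ as $N\to\infty$, the theorem follows. \qed

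\end{document}
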